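\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assump}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Bernstein's inequality for McKean--Vlasov particle schemes\\ with interaction in the diffusion coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the kernel estimator of the density of a McKean--Vlasov equation, computed from $N$ interacting Euler schemes with step $h$. We prove that it satisfies Bernstein's inequality with constants free of $N$ and $h$. The leading constant is that of an independent sample, up to a factor arbitrarily close to one. The diffusion matrix may depend on the law through a H\"older kernel, and the drift through a bounded measurable one. The earlier inequality of Hoffmann and Liu needs a diffusion matrix free of the law, smooth coefficients and a bound on $Nh$. We deduce a bandwidth selection rule whose penalty contains no constant of the model, and we show that the H\"older condition cannot be dropped.
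\end{abstract}

\section{Introduction}

\subsection{Motivation}

Fix $T>0$ and a probability measure $\mu_0$ on $\R^d$. The McKean--Vlasov equation
\begin{equation}\label{eq:MV}
dX_t=b(t,X_t,\mu_t)\,dt+\sigma(t,X_t,\mu_t)\,dW_t,\qquad \mu_t=\mathcal L(X_t),
\end{equation}
is the probabilistic form of the nonlinear Fokker--Planck equation
\[
\partial_t\mu+\mathrm{div}\big(b(\cdot,\cdot,\mu)\mu\big)=\tfrac12\sum_{k,k'}\partial^2_{kk'}\big(a_{kk'}(\cdot,\cdot,\mu)\mu\big),\qquad a=\sigma\sigma^\top .
\]
A standard way to compute the density $\mu_T(x)$ goes back to Bossy and Talay \cite{BT} and to Antonelli and Kohatsu-Higa \cite{AK}. One runs $N$ Euler schemes with step $h$, coupled through their empirical measure, and smooths their final positions with a kernel of bandwidth $\eta$.

Hoffmann and Liu \cite{HL} analysed this method with the tools of nonparametric statistics, building on the continuous-time inequality of Della Maestra and Hoffmann \cite{DH}. Their main result \cite[Theorem 2.6]{HL} is a Bernstein inequality for the error. It has four limitations. The matrix $\sigma$ may not depend on the law. The product $Nh$ must stay bounded. The coefficients must be smooth and $\mu_0$ sub-Gaussian. Finally, the exponent contains a small constant that depends on the model, and this constant enters the penalty used to select $\eta$.

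The first limitation is the most serious. The proofs in \cite{DH,HL}, like that of Lacker \cite{La}, compare the particles with independent ones by Girsanov's theorem. When $\sigma$ depends on the law, the two path measures are in general singular in continuous time. For Euler schemes their relative entropy is typically of order $1/h$.

Other results are available for such $\sigma$. Chaudru de Raynal and Frikha \cite{CF1,CF2} prove well-posedness and propagation of chaos for H\"older coefficients. In the same setting, Frikha and Song \cite{FS} bound the bias and the mean absolute error of the Euler particle scheme for H\"older observables. Grass, Guillin and Poquet \cite{GGP} obtain sharp entropy bounds on the torus, in continuous time, when the interaction in $a$ is small. Yin and Sun \cite{YS} bound the deterministic time discretisation error of the density. As for concentration, Malrieu and Talay \cite{MT} treat Lipschitz observables of Euler schemes, and Del Moral and Rio \cite{DR} treat mean-field models in discrete time. Lipschitz bounds are not suited to kernels of small bandwidth. We know of no Bernstein inequality that is uniform in $h$ and allows $\sigma$ to depend on the law.

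\subsection{Results and organisation of the paper}

We remove the four limitations together. Let $\mu^N_M$ be the empirical measure of the particles after $M=T/h$ steps, and let $\nu_M$ be its large $N$ limit. Theorem \ref{thm:bern} shows that, for all $N$ and $h$ and every bounded measurable $\varphi$,
\begin{equation}\label{eq:bern}
\PP\Big(\Big|\int\varphi\,d(\mu^N_M-\nu_M)\Big|\ge\varepsilon\Big)\le3\exp\Big(-\frac{N\varepsilon^2}{\kappa\,(|\varphi|^2_{L^2(\nu_M)}+|\varphi|_\infty\varepsilon)}\Big),\qquad\varepsilon>0,
\end{equation}
where $\kappa$ depends only on the model. It also shows that the interaction adds only a term proportional to $|\varphi|_{L^1}$ to the Gaussian part of the bound. For a kernel of small bandwidth this term is of lower order, so the leading constant is the one for independent particles.

Theorem \ref{thm:dev} is the resulting deviation inequality for the density estimator. Proposition \ref{prop:eh} bounds the discretisation error for smooth data, and Corollary \ref{cor:rate} gives the rate of convergence. Theorem \ref{thm:oracle} is an oracle inequality with an explicit penalty. Proposition \ref{prop:counter} shows that \eqref{eq:bern} fails for bounded measurable kernels in the diffusion matrix.

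The proofs are in Section \ref{sec:proofs} and have three parts. We first consider one Euler chain whose coefficients are perturbed in an arbitrary adapted way, and bound the change in its density. We use the discrete parametrix of Konakov and Mammen \cite{KM}. Gaussian bounds for H\"older coefficients are in \cite{LM}, stability under deterministic perturbations is in \cite{KKM}, and the freezing of a random H\"older coefficient at a past time is due to Fournier and Printems \cite{FP}. Here we freeze the covariance by reflecting its past values, and we localise the parametrix to get a relative bound. Next, an entropy argument transfers this one-particle estimate to exponential moments of the whole system. Last, a stopping argument shows that the actual perturbation has size $N^{-1/2}$. Girsanov's theorem is used only for the drift.

\section{Main results}

\subsection{Notation and assumptions}

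We write $\la\mu,f\ra=\int f\,d\mu$, and we use the same letter for a measure and its density. The norms $|f|_{L^p}$ and $|f|_{L^p(\nu)}$ refer to Lebesgue measure and to $\nu$, and $|f|_\infty$ is the supremum norm. The symbol $\star$ denotes convolution. The coefficients have the form
\[
a(t,x,\mu)=\mathsf a\big(t,x,\la\mu,\tilde a(t,x,\cdot)\ra\big),\qquad b(t,x,\mu)=\mathsf b\big(t,x,\la\mu,\tilde b(t,x,\cdot)\ra\big).
\]
The kernels $\tilde a,\tilde b$ map $[0,T]\times\R^d\times\R^d$ to $\R^q$, and $\mathsf a,\mathsf b$ are defined on $[0,T]\times\R^d\times\R^q$. We fix $L\ge1$ and $\alpha\in(0,1]$.

\begin{assump}\label{A1}
We have $\int|x|\,\mu_0(dx)\le L$.
\end{assump}

\begin{assump}\label{A2}
The matrix $\mathsf a(t,x,z)$ is symmetric, has eigenvalues in $[L^{-1},L]$, and is differentiable in $z$. The functions $\tilde a$, $\mathsf a$ and $\partial_z\mathsf a$ are bounded by $L$ and are $\alpha$-H\"older in all their variables, with constant $L$.
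\end{assump}

\begin{assump}\label{A3}
The functions $\tilde b$ and $\mathsf b$ are measurable and bounded by $L$, and $\mathsf b$ is $L$-Lipschitz in $z$.
\end{assump}

Only the values of $z$ in the closed convex hull of the range of a kernel matter, so $\mathsf a$ and $\mathsf b$ may be modified elsewhere. The assumptions therefore cover $a=\int\tilde a\,d\mu$ for a uniformly elliptic bounded H\"older kernel, and $b=\int\tilde b\,d\mu$ for any bounded measurable kernel. They contain the setting of \cite[Theorem 2.6]{HL}. They also contain the Burgers kernel $\mathbf 1_{\{y\le x\}}$, which is simulated in \cite{HL} but lies outside the theory there.

The letters $\kappa$ and $C$ denote constants that depend only on $d,q,T,\alpha,L$, unless stated otherwise. They may change from line to line.

\subsection{Construction of the estimator}

Let $N,M\ge1$, $h=T/M$ and $t_m=mh$. The particles start from independent points with law $\mu_0$ and evolve by
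\begin{equation}\label{eq:sys}
X^i_{m+1}=X^i_m+h\,b(t_m,X^i_m,\mu^N_m)+\sqrt h\,\sigma(t_m,X^i_m,\mu^N_m)Z^i_{m+1},\qquad\mu^N_m=\frac1N\sum_{i=1}^N\delta_{X^i_m}.
\end{equation}
The $Z^i_m$ are independent standard Gaussian vectors, independent of the starting points. The \emph{nonlinear Euler scheme} is the Markov chain with marginals $\nu_m$ and transitions $P_m$ defined by
\[
\nu_0=\mu_0,\qquad\nu_{m+1}=\nu_mP_m,\qquad P_m(x,\cdot)=\mathcal N\big(x+hb_m(x),\,ha_m(x)\big),
\]
where $b_m=b(t_m,\cdot,\nu_m)$ and $a_m=a(t_m,\cdot,\nu_m)$.

Let $K$ be bounded and integrable with $\int K=1$, and set $K_\eta=\eta^{-d}K(\cdot/\eta)$. The estimator and its empirical second moment are
\[
\widehat\mu_\eta(x)=\frac1N\sum_{i=1}^NK_\eta(x-X^i_M),\qquad\widehat v_\eta(x)=\frac1N\sum_{i=1}^NK_\eta(x-X^i_M)^2 .
\]
We put $v_\eta(x)=K_\eta^2\star\nu_M(x)$. If $\mu_T$ is the density at time $T$ of a solution of \eqref{eq:MV}, the two deterministic errors are
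\[
\mathcal B_\eta(x)=\sup_{0<\eta'\le\eta}|K_{\eta'}\star\mu_T(x)-\mu_T(x)|,\qquad e_h=|\nu_M-\mu_T|_\infty .
\]

\subsection{Convergence results}

Set $|\varphi|_*=\min(|\varphi|_{L^1},|\varphi|_{L^2(\nu_M)})$.

\begin{theorem}\label{thm:bern}
Let Assumptions \ref{A1}--\ref{A3} hold. Let $N,M\ge1$, $u>0$ and $\theta\in(0,1]$, and let $\varphi$ be bounded and measurable. With probability at least $1-3e^{-u}$,
\begin{equation}\label{eq:sharp}
|\la\mu^N_M-\nu_M,\varphi\ra|\le(1+\theta)\,|\varphi|_{L^2(\nu_M)}\sqrt{\frac{2u}N}+\frac\kappa\theta\,|\varphi|_*\sqrt{\frac uN}+\frac\kappa{\theta^2}\,|\varphi|_\infty\frac uN .
\end{equation}
In particular, \eqref{eq:bern} holds.
\end{theorem}

\begin{theorem}\label{thm:dev}
Let Assumptions \ref{A1}--\ref{A3} hold. Let $N,M\ge1$, $x\in\R^d$, $\eta,u>0$ and $\theta\in(0,1]$. With probability at least $1-3e^{-u}$,
\begin{equation}\label{eq:dev}
|\widehat\mu_\eta(x)-\mu_T(x)|\le\mathcal B_\eta(x)+|K|_{L^1}e_h+(1+\theta)\sqrt{\frac{2v_\eta(x)u}N}+\frac{\kappa|K|_{L^1}}\theta\sqrt{\frac uN}+\frac{\kappa|K|_\infty u}{\theta^2N\eta^d}.
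\end{equation}
The same bound holds with $\widehat v_\eta$ in place of $v_\eta$, with probability at least $1-6e^{-u}$. Moreover, if $\varepsilon>0$ and both $\mathcal B_\eta(x)$ and $|K|_{L^1}e_h$ are at most $\varepsilon/3$, then
\begin{equation}\label{eq:devHL}
\PP\big(|\widehat\mu_\eta(x)-\mu_T(x)|\ge\varepsilon\big)\le3\exp\Big(-\frac{N\varepsilon^2}{\kappa\,(|K_\eta(x-\cdot)|^2_{L^2(\mu_T)}+|K_\eta|_\infty\varepsilon)}\Big).
\end{equation}
\end{theorem}

We make three comments. {\bf 1)} Inequality \eqref{eq:devHL} has the form of \cite[Theorem 2.6]{HL}, with no condition on $Nh$ and with an absolute prefactor. {\bf 2)} If $\nu_M(x)>0$, then $v_\eta(x)$ has order $\eta^{-d}$ as $\eta\to0$. So the last two terms of \eqref{eq:dev} are negligible when $\eta\to0$ and $N\eta^d/u\to\infty$, and the leading stochastic term can be computed from the particles. {\bf 3)} The factor $(1+\theta)\sqrt2$ cannot be replaced by a number below $\sqrt2$. To see this, take a model without interaction and $\varphi=K_\eta(x-\cdot)$ with $\eta$ small. Apply the central limit theorem, and then let $u\to\infty$.

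The error $e_h$ does not involve the particles. We bound it for smooth data. Here $\mathcal C^{k,l}_b$ means bounded, with bounded continuous derivatives up to order $k$ in time and $l$ in space.

\begin{prop}\label{prop:eh}
Let Assumptions \ref{A1}--\ref{A3} hold, together with one of the following conditions.
\begin{itemize}
\item[(a)] The coefficients satisfy Assumptions 2 and 3 of \cite{HL}. That is, $\sigma=\sigma(t,x)$ is $\mathcal C^{1,3}_b$ with $\partial_t\sigma\in\mathcal C^{0,1}_b$, and $b=\int\tilde b\,d\mu$, where $\tilde b$ is uniformly $\mathcal C^3_b$ in $x$ and $\mathcal C^2_b$ in $y$, and $\partial_t\tilde b$ is bounded and continuous.
\item[(b)] The functions $\mathsf a,\tilde a,\mathsf b,\tilde b$ are smooth and all their derivatives are bounded.
\end{itemize}
Then $e_h\le\kappa h$, where $\kappa$ also depends on these regularity bounds.
\end{prop}

\begin{coro}\label{cor:rate}
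In the setting of Proposition \ref{prop:eh}, suppose that $\mu_T\in\mathcal C^k_b$ with $k\ge1$. Suppose that $\int|y|^k|K(y)|dy<\infty$ and that all moments of $K$ of orders $1,\dots,k-1$ vanish. Take $\eta=N^{-1/(2k+d)}$. Then for every $p\ge1$ and all $N,M$,
\[
\sup_{x\in\R^d}\E\big[|\widehat\mu_\eta(x)-\mu_T(x)|^p\big]^{1/p}\le\kappa\big(N^{-k/(2k+d)}+h\big),
\]
where $\kappa$ also depends on $p$, $k$, $K$ and the $\mathcal C^k_b$ norm of $\mu_T$.
\end{coro}

Thus $N^{k/(2k+d)}$ time steps suffice for the rate $N^{-k/(2k+d)}$. The corresponding result of \cite{HL} needs a number of steps of order $N$.

We now select $\eta$ by the method of Goldenshluger and Lepski \cite{GoL}, as in \cite{DH,HL}. Fix $x$ and $N\ge3$. Let $\mathcal H$ be a nonempty set of at most $N$ points in $[(N^{-1}\log^2N)^{1/d},\,1/\log N]$. For $\eta\in\mathcal H$ define
\[
\mathsf S_\eta=3\sqrt{\big(\widehat v_\eta(x)+\eta^{-d}\big)\frac{\log N}N},\qquad\mathsf A_\eta=\max_{\eta'\in\mathcal H,\,\eta'\le\eta}\big(|\widehat\mu_\eta(x)-\widehat\mu_{\eta'}(x)|-\mathsf S_\eta-\mathsf S_{\eta'}\big)_+ .
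\]
Let $\widehat\eta$ be the smallest minimiser of $\mathsf A_\eta+\mathsf S_\eta$. This rule uses no constant of the model.

\begin{theorem}\label{thm:oracle}
Under Assumptions \ref{A1}--\ref{A3}, with $\kappa$ depending also on $K$,
\[
\E\big[(\widehat\mu_{\widehat\eta}(x)-\mu_T(x))^2\big]\le\kappa\Big(\min_{\eta\in\mathcal H}\Big(\mathcal B_\eta(x)^2+\frac{\log N}{N\eta^d}\Big)+e_h^2\Big).
\]
\end{theorem}

\subsection{On the assumptions}

The drift kernel may be merely measurable. This is not so for the diffusion kernel.

\begin{prop}\label{prop:counter}
There is a model with $d=T=1$, $b=0$ and $\mu_0=\delta_0$ with the following properties. It satisfies all our assumptions, except that the bounded measurable kernel $\tilde a$ is not H\"older. For $\varphi(y)=e^{-y^2/2}$ and every $M\ge2$,
\[
\liminf_{N\to\infty}\frac1N\log\PP\big(|\la\mu^N_M-\nu_M,\varphi\ra|\ge\tfrac1{10}\big)\ge-h^2 .
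\]
Hence \eqref{eq:bern} cannot hold with $\kappa$ independent of $h$.
\end{prop}

Some cases remain outside this paper. We do not treat unbounded drifts. Our nonlinear drifts depend on finitely many kernels, so they do not include the whole class of \cite[Assumption 4]{HL}. For rough coefficients, such as the Burgers kernel, we control the stochastic error but do not estimate $e_h$. For regular coefficients that are Lipschitz in the law and a Dirac initial law, $e_h=O(h^{1/2})$ is proved in \cite{YS}.

\section{Proofs}\label{sec:proofs}

We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\KL$ for relative entropy. We often use the inequality $\E_\QQ F\le\KL(\QQ|\PP)+\log\E_\PP e^F$. Let $\Gamma(S,\cdot)$ be the density of $\mathcal N(0,S)$, and set
\[
g_t=\Gamma(8LtI,\cdot),\qquad G_n=g_{t_n}\star\mu_0,\qquad w(x)=(1+|x|)^{1/2},\qquad\beta=\alpha^2/4 .
\]
Then $w(x)\le w(y)w(x-y)$, and Assumption \ref{A1} gives
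\begin{equation}\label{eq:G}
\int w^2G_n\le C,\qquad|w^2G_M|_\infty\le C .
\end{equation}
For two points $(m,x)$ and $(l,x')$, put $\dd=|x-x'|+|t_m-t_l|^{1/2}$. For a function $f_m(x)$, define
\[
[f]_{\gamma,n}=\sup_{m\le n,\,x}\frac{|f_m(x)|}{w(x)}+\sup_{l,m\le n,\ 0<\dd\le1}\frac{|f_m(x)-f_l(x')|}{w(x)\,\dd^\gamma}.
\]
Let $z_m(x)=\la\nu_m,\tilde a(t_m,x,\cdot)\ra$. The nonlinear Euler scheme moves by at most $C|t_m-t_l|^{1/2}$ in $L^1$ between times $l$ and $m$. So the increments of $z$, and hence of $a_m(x)=\mathsf a(t_m,x,z_m(x))$, are bounded by $C\dd^\alpha$.

\subsection{Proof of Theorem \ref{thm:bern}}\label{sec:main}

The proof rests on three propositions. We state them here and prove them in Sections \ref{sec:chain}--\ref{sec:env}.

\begin{defi}\label{def:adm}
Let $(X_m)$ be adapted to a filtration $(\F_m)$, with $X_0\sim\mu_0$. Suppose that, given $\F_m$, the law of $X_{m+1}$ is $\mathcal N(X_m+hB_m,hA_m(X_m))$, where the vector $B_m$ and the matrix field $A_m(\cdot)$ are $\F_m$-measurable. The chain is \emph{$\delta$-admissible} if the following bounds hold surely:
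\begin{itemize}
\item[(i)] $|B_m|\le L$, the eigenvalues of $A_m(x)$ lie in $[L^{-1},L]$, and $|A_m(x)-A_l(x')|\le L'\dd^\beta$;
\item[(ii)] $|B_m-b_m(X_m)|\le\delta$ and $[A-a]_{\beta,M}\le\delta$, where $a=(a_m)$.
\end{itemize}
\end{defi}

The constant $L'$ depends only on the model. We take it large enough for (i) to hold for $(a_m)$ and for the fields $A^\delta$ defined below. In particular, the nonlinear Euler scheme is $\delta$-admissible for every $\delta$.

\begin{prop}\label{prop:chain}
For a $\delta$-admissible chain and $1\le n\le M$, the variable $X_n$ has a continuous density $\rho_n$, and
\[
\rho_n\le CG_n,\qquad|\rho_n-\nu_n|\le C\big(\delta w\sqrt{\nu_nG_n}+\delta^2w^2G_n\big).
\]
\end{prop}

We realise all particle systems on the canonical space of trajectories $(X^i_m)$, with its natural filtration. The \emph{system with coefficients $(A,B^i)$} is the following law. The $X^i_0$ are independent with law $\mu_0$. Given $\F_m$, the $X^i_{m+1}$ are independent with laws $\mathcal N(X^i_m+hB^i_m,hA_m(X^i_m))$. The system is $\delta$-admissible if each pair $(A,B^i)$ satisfies (i) and (ii) for $X^i$ at every point of the canonical space. We write $\PP$ for the law of \eqref{eq:sys}.

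\begin{prop}\label{prop:sys}
For a $\delta$-admissible system, $0\le n\le M$ and $p,u\ge1$, the following hold.
\begin{itemize}
\item[(a)] For bounded measurable $f$, we have $\|\la\mu^N_n-\nu_n,f\ra\|_p\le C|f|_\infty(\delta+\sqrt{p/N})$.
\item[(b)] For measurable $f:\R^d\times\R^d\to[-1,1]$ and each $i$, with probability at least $1-Ce^{-u}$,
\[
|\la\mu^N_n-\nu_n,f(X^i_n,\cdot)\ra|\le C(\delta+\sqrt{u/N}).
\]
\item[(c)] For bounded measurable $\varphi$, with probability at least $1-e^{-u}$,
\[
\la\mu^N_M-\nu_M,\varphi\ra\le|\varphi|_{L^2(\nu_M)}\sqrt{2u/N}+C\delta|\varphi|_*+C|\varphi|_\infty(\delta^2+u/N).
\]
\end{itemize}
\end{prop}

The true system is not admissible for small $\delta$, so we stop its coefficients. Define
\begin{gather*}
\zeta_m(x)=\la\mu^N_m-\nu_m,\tilde a(t_m,x,\cdot)\ra,\qquad\vartheta^i_m=b(t_m,X^i_m,\mu^N_m)-b_m(X^i_m),\\
R_n=\max_{l<m\le n}(t_m-t_l)^{-1/4}\Big(\frac1N\sum_i|X^i_m-X^i_l|^2\Big)^{1/2},\qquad R_0=0,\\
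\varsigma_\delta=\min\{n\le M:\ [\zeta]_{\beta,n}>\delta\ \text{ or }\ R_n>L_1\},\qquad\min\emptyset=\infty .
\end{gather*}
The constant $L_1=L_1(d,L,T)$ is chosen in \eqref{eq:R} below. With $\zeta_{-1}=0$, set
\[
\zeta^\delta_m=\zeta_{m\wedge(\varsigma_\delta-1)},\qquad A^\delta_m(x)=\mathsf a\big(t_m,x,z_m(x)+\zeta^\delta_m(x)\big).
\]
This field is adapted, and it equals $a(t_m,x,\mu^N_m)$ for $m<\varsigma_\delta$. By construction $[\zeta^\delta]_{\beta,M}\le\delta$. The bound on $R$ shows that the increments of $\zeta^\delta$, and hence of $A^\delta$, are at most $C\dd^{\alpha/2}$. Moreover $A^\delta-a=J\zeta^\delta$ with $J=\int_0^1\partial_z\mathsf a(t_m,x,z_m+s\zeta^\delta_m)\,ds$. The field $J$ is bounded and its increments are at most $C\dd^{\alpha^2/2}$. Therefore $A^\delta$ satisfies (i), and
\begin{equation}\label{eq:Adelta}
[A^\delta-a]_{\beta,M}\le C\delta .
\end{equation}

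\begin{prop}\label{prop:env}
There is a constant $C_0$ such that $\PP(\varsigma_\delta\le M)\le e^{-2u}$ whenever $1\le u\le N/C_0$ and $\delta\ge C_0\sqrt{u/N}$. Moreover, under $\PP$ we have $\|\vartheta^i_m\|_p\le C\sqrt{p/N}$ for all $i,m$ and $p\ge1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:bern}]
We may assume $1\le u\le N/C_0$. For smaller $u$ we have $3e^{-u}>1$. For larger $u$ the last term of \eqref{eq:sharp} exceeds $2|\varphi|_\infty$, if $\kappa\ge2C_0$.

\textsc{Step 1.} By Proposition \ref{prop:env} and Minkowski's inequality, $\|h\sum_{m<M}\sum_i|\vartheta^i_m|^4\|_{2u}\le Cu^2/N$. By Markov's inequality, this sum is at most $eCu^2/N$ with probability at least $1-e^{-2u}$. Take $\delta=C_1\theta^{-1}\sqrt{u/N}$ with $C_1$ large. Then the event
\[
\Omega_0=\{\varsigma_\delta=\infty\}\cap\Big\{h\sum_{m<M}\sum_i|\vartheta^i_m|^2\mathbf 1_{\{|\vartheta^i_m|>\delta\}}\le\theta^2u/L\Big\}
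\]
satisfies $\PP(\Omega_0^c)\le2e^{-2u}\le e^{-u}$.

\textsc{Step 2.} Let $\PP'$ be the system with diffusion $A^\delta$ and drifts $b_m(X^i_m)+\vartheta^i_m\mathbf 1_{\{|\vartheta^i_m|\le\delta\}}$. It is $C\delta$-admissible by \eqref{eq:Adelta}. Let $\PP''$ be the system with diffusion $A^\delta$ and the true drifts. It agrees with $\PP$ on $\{\varsigma_\delta=\infty\}$.

The ratio of the Gaussian transition densities gives $d\PP''/d\PP'=\exp(\mathcal M-S/2)$. Here $\mathcal M$ is a sum of conditionally Gaussian martingale increments under $\PP'$, and $S$ is the sum of their conditional variances. Thus $\E'\exp(s\mathcal M-s^2S/2)=1$ for all real $s$, and $S\le\theta^2u$ on $\Omega_0$. For $s=1+1/\theta$ we get
\[
\E'\big[(d\PP''/d\PP')^s\mathbf 1_{\Omega_0}\big]\le e^{s(s-1)\theta^2u/2}.
\]
H\"older's inequality then gives, for every event $E$,
\[
\PP(E\cap\Omega_0)\le e^{\theta u/2}\,\PP'(E)^{1/(1+\theta)} .
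\]

\textsc{Step 3.} Apply Proposition \ref{prop:sys}(c) under $\PP'$ to $\varphi$ and to $-\varphi$, with $(1+\theta)^2u$ in place of $u$. Each exceptional event $E$ satisfies $\PP(E\cap\Omega_0)\le e^{\theta u/2-(1+\theta)u}\le e^{-u}$. This proves \eqref{eq:sharp}. To get \eqref{eq:bern}, take $\theta=1$, use $|\varphi|_*\le|\varphi|_{L^2(\nu_M)}$, and let $u$ be a small multiple of $N\varepsilon^2/(|\varphi|^2_{L^2(\nu_M)}+|\varphi|_\infty\varepsilon)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:chain}}\label{sec:chain}

Let $p_{m,n}(x,y)$ be the transition density of the nonlinear Euler scheme. Throughout this section, $m<n$, $\tau=t_n-t_m$ and $v=y-x$. Set
\[
\omega_{m,n}=h\tau^{\beta/2-1},\qquad\pi_{m,n}(x,y)=\sqrt{p_{m,n}(x,y)\,g_\tau(v)} .
\]
For $c>0$, the sum $\sum_{m<n}\omega_{m,n}e^{-c(t_n-t_m)}$ is at most $Cc^{-\beta/2}$. Using the weights $e^{-ct_n}$ with $c$ large, we obtain a Gronwall inequality for nonnegative sequences:
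\begin{equation}\label{eq:gron}
s_n\le c_0+C\sum_{1\le m<n}\omega_{m,n}s_m\ \text{ for all }n\quad\Longrightarrow\quad\max_ns_n\le C'c_0 .
\end{equation}
We need a local lower bound with the correct Gaussian exponent. Its proof uses a discrete version of the guided bridge of \cite{DeH}.

\begin{lemma}\label{lem:low}
If $|v|\le1$, then $p_{m,n}(x,y)\ge C^{-1}\Gamma(\tau a_n(y),v)\exp(-C|v|^{2+\beta}/\tau)$.
\end{lemma}

\begin{proof}
Put $k_0=n-m$, $\bar a=a_n(y)$ and $|\xi|_S^2=\xi^\top S^{-1}\xi$. Let the $Z_k$ be independent standard Gaussian vectors. Define $U_{k_0}=v/k_0$ and, for $k=k_0,\dots,2$,
\[
U_{k-1}=U_k+\sqrt{\frac h{k(k-1)}}\,(a^{(k)})^{1/2}Z_k .
\]
Here $a^{(k)}$ and $b^{(k)}$ are the values of $a_{n-k}$ and $b_{n-k}$ at $y-kU_k$. The points $y-kU_k$ form a random path from $x$ to $y$. For $k\ge2$, its step from time $n-k$ has conditional mean $U_k$ and covariance $h\frac{k-1}ka^{(k)}$. The last step is $U_1$.

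Write $p_{m,n}(x,y)$ as the expectation of the product of the true transition densities along this path, divided by the density of the path. For $k\ge2$, the logarithm of the $k$-th ratio has conditional expectation
\[
\frac d2\log\frac{k-1}k+\frac d{2k}-\frac1{2h}|U_k-hb^{(k)}|^2_{a^{(k)}} .
\]
Jensen's inequality therefore gives
\begin{equation}\label{eq:jensen}
\log p_{m,n}(x,y)\ge-\frac d2\log\tau-C+\sum_{k=1}^{k_0}\Big(\frac d{2k}-\frac1{2h}\E|U_k-hb^{(k)}|^2_{a^{(k)}}\Big).
\end{equation}
As $k$ decreases, $U_k$ is a martingale, so $\|U_k\|_4\le|v|/k_0+C\sqrt{h/k}$. It follows that
\[
\|a^{(k)}-\bar a\|_2\le C\epsilon_k,\qquad\epsilon_k=(k/k_0)^{\beta/2}(|v|+\sqrt\tau)^\beta,\qquad\sum_k\epsilon_k/k\le C .
\]
Removing $hb^{(k)}$ changes the sum in \eqref{eq:jensen} by at most $C\sum_k(\|U_k\|_2+h)\le C$. Replacing $a^{(k)}$ by $\bar a$ changes it by at most
\[
\frac Ch\sum_k\epsilon_k\|U_k\|_4^2\le C+C(|v|+\sqrt\tau)^\beta\frac{|v|^2}\tau\le C+C\frac{|v|^{2+\beta}}\tau .
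\]
Finally, by orthogonality of the martingale increments,
\[
\E|U_k|^2_{\bar a}\le\frac{|v|^2_{\bar a}}{k_0^2}+\frac{dh}k+Ch\sum_{j=k+1}^{k_0}\frac{\epsilon_j}{j(j-1)} .
\]
Hence $\frac1{2h}\sum_k\E|U_k|^2_{\bar a}\le|v|^2_{\bar a}/(2\tau)+\sum_k\frac d{2k}+C$. The harmonic sums cancel in \eqref{eq:jensen}, and the lemma follows.
\end{proof}

Let $\mathsf P$ denote any quantity bounded by $C(1+|v|/\sqrt\tau)^C$. For example, $w(v)$ is such a quantity. Suppose that $S/\tau$ has eigenvalues in $[L^{-1},L]$ and that $|e|\le L\tau$. Then
\begin{equation}\label{eq:up}
\Gamma(S,v-e)\le Cg_\tau(v)\,e^{-3|v|^2/(16L\tau)} .
\end{equation}
Suppose in addition that $|v|\le1$ and $|S/\tau-a_n(y)|\le2L'(|v|+\sqrt\tau)^\beta$. Then Lemma \ref{lem:low} gives $\Gamma(S,v-e)\le Cp_{m,n}(x,y)e^{C|v|^{2+\beta}/\tau}$. Take the geometric mean of this bound and \eqref{eq:up}. We find $r\in(0,\frac12]$, depending only on the model, such that for these $S$ and $e$,
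\begin{equation}\label{eq:loc}
\mathsf P\,\Gamma(S,v-e)\le C\pi_{m,n}(x,y)\qquad\text{if }|v|\le2r .
\end{equation}
Fix a smooth function $\chi$ with values in $[0,1]$, supported in $\{|v|\le r\}$, with $\chi(0)=1$.

\medskip\noindent\textsc{Step 1: a parametrix with random covariance.} Fix $n$ and $y$, and set $A_l=A_0$ for $l<0$. Define
\[
\Sigma_m=h\sum_{l=2m-n}^{m-1}A_l(y),\qquad\Phi_m(\xi)=\chi(\xi)\,\Gamma(\Sigma_m,\xi)\quad(m<n),\qquad\Sigma_n=0 .
\]
Thus $\Sigma_m$ uses the last $n-m$ values of $A(y)$ as a forecast of the next $n-m$. Note that $\Sigma_{m+1}$ is $\F_m$-measurable. With $x=X_m$, let
\begin{equation}\label{eq:Psi}
\Psi_m=\int\Gamma\big(hA_m(x),v-\xi-hB_m\big)\Phi_{m+1}(\xi)\,d\xi\quad(m\le n-2),
\end{equation}
and let $\Psi_{n-1}=\Gamma(hA_{n-1}(x),v-hB_{n-1})$. Then $\E\Psi_m=\E\Phi_{m+1}(y-X_{m+1})$ for $m\le n-2$. Also $\E\Psi_{n-1}=\rho_n(y)$, which is continuous in $y$. Setting $H_m=\Psi_m-\Phi_m(v)$, we obtain
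\begin{equation}\label{eq:par}
\rho_n(y)=\E\Phi_0(y-X_0)+\sum_{m=0}^{n-1}\E H_m .
\end{equation}
We have $\Sigma_{m+1}+hA_m(x)=\Sigma_m+hD$, where
\[
D=A_m(x)+A_m(y)-A_{2m-n}(y)-A_{2m-n+1}(y).
\]
The formula for a product of Gaussian densities gives $\Psi_m=\Gamma(\Sigma_m+hD,v-hB_m)\,\bar\chi$. Here $\bar\chi$ is the mean of $\chi$ under
\[
\mathcal N\big((I-hW)(v-hB_m),\ h(I-hW)A_m(x)\big),\qquad W=A_m(x)(\Sigma_m+hD)^{-1}.
\]
This includes the case $m=n-1$, where $hW=I$ and $\bar\chi=1$. Consequently,
\begin{equation}\label{eq:H}
\begin{split}
H_m={}&h\chi(v)\int_0^1(D:\partial_S-B_m\cdot\nabla_v)\Gamma(\Sigma_m+shD,v-shB_m)\,ds\\
&+\Gamma(\Sigma_m+hD,v-hB_m)\,(\bar\chi-\chi(v)).
\end{split}
\end{equation}

\noindent\textsc{Step 2: Gaussian bounds.} For $\lambda\in[0,1]$, replace $A$ by $a+\lambda(A-a)$ and $B_m$ by $b_m(x)+\lambda(B_m-b_m(x))$ in these formulas, keeping $x$ fixed. We mark the results with a superscript $\lambda$. Condition (i) is preserved, so $(\Sigma^\lambda_m+shD^\lambda)/\tau$ has eigenvalues in $[L^{-1},L]$.

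Write $\bar\delta=\delta w(y)$. For $j=0,1,2$, conditions (i) and (ii) give
\[
|\partial^j_\lambda D^\lambda|\le\bar\delta^j\tau^{\beta/2}\mathsf P,\qquad|\partial^j_\lambda\Sigma^\lambda_m|\le C\bar\delta^j\tau,\qquad|\partial^j_\lambda A^\lambda_m(x)|+|\partial^j_\lambda B^\lambda_m|\le\bar\delta^j\mathsf P .
\]
It follows that $|\partial^j_\lambda W^\lambda|\le\bar\delta^j\tau^{-1}\mathsf P$. The mean of $\chi$ under a Gaussian law is a smooth function of the mean and covariance, with bounded derivatives. Hence $|\partial^j_\lambda(\bar\chi^\lambda-\chi(v))|\le\bar\delta^jh\tau^{-1/2}\mathsf P$.

Each derivative of $\Gamma$ in $S$ costs a factor $\tau^{-1}\mathsf P$, and each derivative in $v$ costs $\tau^{-1/2}\mathsf P$. Therefore \eqref{eq:H} yields
\begin{equation}\label{eq:Hj}
|\partial^j_\lambda H^\lambda_m|\le\bar\delta^j\,\omega_{m,n}\,\mathsf P\sup_{0\le s\le1}\Gamma(\Sigma^\lambda_m+shD^\lambda,v-shB^\lambda_m)\le C\bar\delta^j\omega_{m,n}\,g_\tau(v),
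\end{equation}
where the last inequality is \eqref{eq:up}. In the same way, $|\partial^j_\lambda\Phi^\lambda_m(v)|\le C\bar\delta^jg_\tau(v)$.

Insert the case $j=0$, $\lambda=1$ into \eqref{eq:par}. The numbers $s_n=\sup_y\rho_n(y)/G_n(y)$ then satisfy the hypothesis of \eqref{eq:gron} with $c_0=C$. So $\rho_n\le CG_n$. The same argument for the nonlinear Euler scheme started at $(m,x)$ gives $p_{m,n}(x,y)\le Cg_\tau(v)$, and hence $\pi_{m,n}(x,y)\le Cg_\tau(v)$.

\medskip\noindent\textsc{Step 3: relative bounds.} We claim that, at $\lambda=0$ and for $j=0,1$,
\begin{equation}\label{eq:rel}
|\partial^j_\lambda\Phi^\lambda_m(v)|\le C\bar\delta^j\pi_{m,n}(x,y),\qquad|\partial^j_\lambda H^\lambda_m|\le C\bar\delta^j\omega_{m,n}\,w(v)^{-2}\pi_{m,n}(x,y).
\end{equation}
The matrix $(\Sigma^0_m+shD^0)/\tau$ is an average of values of $a$ at points within distance $|v|+\sqrt{2\tau}$ of $(n,y)$. So \eqref{eq:loc} applies. It gives the first bound. Together with the first inequality in \eqref{eq:Hj}, it gives the second bound when $|v|\le2r$.

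Suppose $|v|>2r$, so that $H^\lambda_m=\Psi^\lambda_m$. In \eqref{eq:Psi} put $x'=y-\xi$. On the support of $\Phi_{m+1}$ we have $|x'-x|\ge|v|/2\ge r$. At $\lambda=0$ the first factor of the integrand equals $p_{m,m+1}(x,x')$. By \eqref{eq:up}, this factor and its $\lambda$-derivative are bounded, for $j=0$ and $j=1$ respectively, by
\[
C(\delta w(x))^j\Big(1+\frac{|x'-x|^2}h\Big)e^{-3|x'-x|^2/(32Lh)}\,\pi_{m,m+1}(x,x')\le C\bar\delta^jh\,w(v)^{-2}\pi_{m,m+1}(x,x').
\]
The second factor is controlled by the first bound in \eqref{eq:rel}. By the Cauchy--Schwarz inequality,
\[
\int\pi_{m,m+1}(x,x')\,\pi_{m+1,n}(x',y)\,dx'\le\pi_{m,n}(x,y).
\]
Since $h\le C\omega_{m,n}$, the claim follows for $m\le n-2$. For $m=n-1$ only the first factor is present, with $x'=y$.

\medskip\noindent\textsc{Step 4: conclusion.} The function $H^0_m=H^0_m(x,y)$ is deterministic, and it is the kernel in \eqref{eq:par} for the nonlinear Euler scheme. Hence $\Delta_n=\rho_n-\nu_n$ satisfies
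\begin{equation}\label{eq:diff}
\Delta_n(y)=\E[(\Phi^1_0-\Phi^0_0)(y-X_0)]+\sum_{m=0}^{n-1}\E[H^1_m-H^0_m]+\sum_{m=1}^{n-1}\int H^0_m(x,y)\Delta_m(x)\,dx .
\end{equation}
Taylor's formula in $\lambda$, with \eqref{eq:Hj} and \eqref{eq:rel}, gives
\[
|H^1_m-H^0_m|\le C\omega_{m,n}\big(\bar\delta\,w(v)^{-2}\pi_{m,n}(x,y)+\bar\delta^2g_\tau(v)\big).
\]
Likewise $|\Phi^1_0-\Phi^0_0|\le C(\bar\delta\pi_{0,n}+\bar\delta^2g_{t_n})$. To take expectations, use $\rho_m\le\nu_m+|\Delta_m|$ for the term in $\bar\delta$, and $\rho_m\le CG_m$ for the term in $\bar\delta^2$. By the Cauchy--Schwarz inequality, $\int\pi_{m,n}(x,y)\nu_m(dx)\le C\sqrt{\nu_nG_n}(y)$.

Set $E_n=\delta w\sqrt{\nu_nG_n}+\delta^2w^2G_n$, where we may assume $\delta>0$. If $\bar\delta\le1$, we obtain
\[
|\Delta_n(y)|\le CE_n(y)+C\sum_{m=1}^{n-1}\omega_{m,n}\int w(v)^{-2}\pi_{m,n}(x,y)|\Delta_m(x)|\,dx .
\]
This also holds if $\bar\delta>1$, because $|\Delta_n|\le CG_n$. Next,
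\[
\int w(v)^{-2}\pi_{m,n}(x,y)E_m(x)\,dx\le CE_n(y).
\]
Indeed $w(x)\le w(y)w(v)$; the first term of $E_m$ is handled by the Cauchy--Schwarz inequality, and the second by $\pi_{m,n}\le Cg_\tau$. Now \eqref{eq:gron}, applied to $s_n=\sup|\Delta_n|/E_n$, completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:sys}}

Let $\mathcal R_n$ be the set of laws at time $n$ of all $\delta$-admissible chains. Proposition \ref{prop:chain}, \eqref{eq:G} and the Cauchy--Schwarz inequality show that, for $\rho\in\mathcal R_n$,
\begin{equation}\label{eq:weak}
|\la\rho-\nu_n,f\ra|\le C\delta|f|_{L^2(\nu_n)}+C\delta^2|f|_\infty .
\end{equation}
In particular the left side is at most $C\delta|f|_\infty$, this being trivial for $\delta>1$. For $n=M$, both $\nu_M$ and $w^2G_M$ are bounded by $C$. So in that case $|f|_{L^2(\nu_M)}$ can be replaced by $|f|_*$ in \eqref{eq:weak}.

The next lemma passes from one particle to $N$. It is a form of the classical tensorisation of relative entropy (see \cite[Chapter 4]{BLM}), applied at each time step.

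\begin{lemma}\label{lem:tens}
For a $\delta$-admissible system and bounded measurable functions $\psi_i\ge0$,
\[
\E\prod_{i=1}^N\psi_i(X^i_n)\le\prod_{i=1}^N\sup_{\rho\in\mathcal R_n}\la\rho,\psi_i\ra .
\]
\end{lemma}

\begin{proof}
By approximation we may assume $\inf\psi_i>0$. Let $\mathbb S$ be the law of the system, let $\Pi=\prod_i\psi_i(X^i_n)$, and let $\F_{-1}$ be trivial. Define
\[
Y_m=\E[\Pi\,|\,\F_m],\qquad Y^i_m=\E[Y_m\,|\,\F_{m-1},X^i_m],\qquad\QQ=\frac\Pi{\E\Pi}\cdot\mathbb S,\qquad\QQ^i=\prod_{m=0}^n\frac{Y_m}{Y^i_m}\cdot\mathbb S .
\]
The ratio $Y_m/Y^i_m$ has conditional mean one given $\F_{m-1}$ and $X^i_m$. Hence $\QQ^i$ is a probability measure, and the law of $X^i_m$ given $\F_{m-1}$ is the same under $\QQ^i$ as under $\mathbb S$. So $X^i$ is a $\delta$-admissible chain under $\QQ^i$.

Given $\F_{m-1}$, the $\mathbb S$-law of $(X^i_m)_i$ is a product measure. Its $\QQ$-law has density $Y_m/Y_{m-1}$ with respect to this product, with marginal densities $Y^i_m/Y_{m-1}$. Relative entropy with respect to a product measure is superadditive. Therefore
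\[
\sum_i\E_\QQ\log\frac{Y^i_m}{Y_{m-1}}\le\E_\QQ\log\frac{Y_m}{Y_{m-1}} .
\]
Sum over $m$ and note that $d\QQ/d\QQ^i=\prod_mY^i_m/Y_{m-1}$. This gives $\sum_i\KL(\QQ|\QQ^i)\le\KL(\QQ|\mathbb S)$. It follows that
\[
\log\E\Pi=\E_\QQ\log\Pi-\KL(\QQ|\mathbb S)\le\sum_i\big(\E_\QQ\log\psi_i(X^i_n)-\KL(\QQ|\QQ^i)\big)\le\sum_i\log\E_{\QQ^i}\psi_i(X^i_n).\qedhere
\]
\end{proof}

\noindent\emph{Proof of (a).} Let $|f|\le1$, $s\in\R$ and $\psi=\exp(s(f-\la\nu_n,f\ra))$. Hoeffding's lemma and \eqref{eq:weak} give
\begin{equation}\label{eq:hoef}
\sup_{\rho\in\mathcal R_n}\la\rho,\psi\ra\le\exp(C|s|\delta+s^2/2).
\end{equation}
By Lemma \ref{lem:tens} and Chernoff's bound, $|\la\mu^N_n-\nu_n,f\ra|$ exceeds $C\delta+\sqrt{2t/N}$ with probability at most $2e^{-t}$, for all $t>0$. This implies (a).

\medskip\noindent\emph{Proof of (b).} Let $\psi_x$ be the function $\psi$ above, built from $f(x,\cdot)$. We show that
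\begin{equation}\label{eq:tag}
\E\prod_{j\ne i}\psi_{X^i_n}(X^j_n)\le C\exp\big(N(C|s|\delta+s^2/2)\big).
\end{equation}
For $n=0$ this follows from independence. For $n\ge1$, set
\[
F_x(x')=\E\Big[\Gamma\big(hA_{n-1}(X^i_{n-1}),\,x'-X^i_{n-1}-hB^i_{n-1}\big)\prod_{j\ne i}\E[\psi_x(X^j_n)\,|\,\F_{n-1}]\Big].
\]
For fixed $x$, this is a continuous density of the measure $O\mapsto\E[\mathbf 1_O(X^i_n)\prod_{j\ne i}\psi_x(X^j_n)]$. Lemma \ref{lem:tens}, the bound $\rho_n\le CG_n$ and \eqref{eq:hoef} give
\[
F_x(x')\le CG_n(x')\exp\big(N(C|s|\delta+s^2/2)\big)
\]
for almost every $x'$, and so for every $x'$ by continuity. The left side of \eqref{eq:tag} equals $\int F_x(x)\,dx$, which proves \eqref{eq:tag}. Now apply Chernoff's bound with $s=\pm\sqrt{u/N}$. The omitted term $j=i$ contributes at most $2/N$.

\medskip\noindent\emph{Proof of (c).} Let $m_1$ and $m_2$ be the suprema of $\la\rho,\varphi\ra$ and $\la\rho,\varphi^2\ra$ over $\rho\in\mathcal R_M$. We have $e^t\le1+t+t^2/(2(1-|t|/3))$ for $|t|<3$. So Lemma \ref{lem:tens} gives, for $0<s<3/|\varphi|_\infty$,
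\[
\log\E\exp\Big(s\sum_i\varphi(X^i_M)\Big)\le Nsm_1+\frac{Ns^2m_2}{2(1-s|\varphi|_\infty/3)} .
\]
By the usual inversion of this bound \cite[Section 2.4]{BLM}, with probability at least $1-e^{-u}$,
\[
\la\mu^N_M,\varphi\ra\le m_1+\sqrt{2m_2u/N}+|\varphi|_\infty u/(3N).
\]
Finally, \eqref{eq:weak} applied to $\varphi$ and to $\varphi^2$ gives
\[
m_1\le\la\nu_M,\varphi\ra+C\delta|\varphi|_*+C\delta^2|\varphi|_\infty,\qquad\sqrt{m_2}\le|\varphi|_{L^2(\nu_M)}+C\delta|\varphi|_\infty .
\]
Since $2\delta\sqrt{u/N}\le\delta^2+u/N$, this proves (c). \qed

\subsection{Proof of Proposition \ref{prop:env}}\label{sec:env}

Let $\PP^0$ be the system with the true diffusion $a(t_m,\cdot,\mu^N_m)$ and the drifts $b_m(X^i_m)$. Let $\PP^\delta$, for $\delta>0$, be the system with diffusion $A^\delta$ and the same drifts. Then $\PP^\delta$ is $C\delta$-admissible, and it agrees with $\PP^0$ on $\F_{\varsigma_\delta\wedge M}$.

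We use Kolmogorov's criterion in the following form. Consider a random field on the time grid, or on the grid times a cube of side $3$, which is continuous in space. Suppose that its increments are at most $c\,\dd^\gamma$ in $L^p$. If $\gamma'<\gamma$ and $p\ge p_0$, then its $\gamma'$-H\"older seminorm is at most $Cc$ in $L^p$. The constants $C$ and $p_0$ depend only on $\gamma,\gamma',d,T$. (Interpolate linearly in time to reduce to the usual statement.) We take $p_0\ge2d+2$.

\medskip\noindent\textsc{Step 1: the bound on $R$.} Let $l<m$ and $\tau=t_m-t_l$. Let $\mathcal M\in\R^{Nd}$ be the martingale part of $(X^i_m-X^i_l)_i$ under $\PP^0$. Then $\E^0e^{\xi\cdot\mathcal M}\le e^{L\tau|\xi|^2/2}$ for all $\xi$. Integrating over $\xi\sim\mathcal N(0,(2L\tau)^{-1}I)$ gives $\E^0e^{|\mathcal M|^2/(4L\tau)}\le2^{Nd/2}$. Hence $\|\mathcal M\|_p\le C\sqrt{\tau(N+p)}$. The drift part has norm at most $L\tau\sqrt N$. Kolmogorov's criterion with $p=N\vee p_0$, followed by Markov's inequality, gives $L_1=L_1(d,L,T)$ such that
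\begin{equation}\label{eq:R}
\PP^0(R_M>L_1)\le e^{-N}.
\end{equation}

\noindent\textsc{Step 2: a stronger norm under $\PP^\delta$.} Let $p\ge p_0$ and $\delta\ge\sqrt{p/N}$, and work under $\PP^\delta$. Write $\mathcal D_m=\mu^N_m-\nu_m$. Proposition \ref{prop:sys}(a) gives
\begin{equation}\label{eq:Dm}
\|\la\mathcal D_m,f\ra\|_p\le C\delta|f|_\infty .
\end{equation}
Let $f$ be a component of $\tilde a(t,x,\cdot)$, and let $l<m$ and $\tau=t_m-t_l$. Mollify $f$ at scale $\sqrt\tau$. This gives $\bar f$ with $|f-\bar f|\le C\tau^{\alpha/2}$ and $|\nabla^k\bar f|\le C\tau^{(\alpha-k)/2}$ for $k=1,2$. Let $P^\delta_j$ be the random transition kernel of a particle at step $j$. Then
\[
\la\mathcal D_m-\mathcal D_l,\bar f\ra=\mathcal M+\sum_{j=l}^{m-1}\Big(\la\mathcal D_j,P_j\bar f-\bar f\ra+\la\mu^N_j,(P^\delta_j-P_j)\bar f\ra\Big),
\]
where $\mathcal M$ is now a sum of real martingale increments. By Gaussian concentration, each increment is conditionally sub-Gaussian with variance factor $Lh|\nabla\bar f|^2_\infty/N$. So $\|\mathcal M\|_p\le C\delta\tau^{\alpha/2}$. Using \eqref{eq:Adelta}, we also have
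\[
|P_j\bar f-\bar f|\le Ch\tau^{\alpha/2-1},\qquad|(P^\delta_j-P_j)\bar f|\le Ch\tau^{\alpha/2-1}\min(\delta w,1).
\]
By \eqref{eq:Dm}, $\|\la\mu^N_j,\min(\delta w,1)\ra\|_p\le\delta\la\nu_j,w\ra+C\delta\le C\delta$. Combining these bounds with \eqref{eq:Dm} for $f-\bar f$ and for $P_j\bar f-\bar f$, we get
\[
\|\la\mathcal D_m-\mathcal D_l,f\ra\|_p\le C\delta\tau^{\alpha/2}.
\]
A change of $(t,x)$ in $\tilde a(t,x,\cdot)$ is handled directly by \eqref{eq:Dm}. Thus
\[
\|\zeta_m(x)\|_p\le C\delta,\qquad\|\zeta_m(x)-\zeta_l(x')\|_p\le C\delta\,\dd^\alpha .
\]
Since $2\beta<\alpha$, Kolmogorov's criterion applies on the cube centred at each $k\in\mathbb Z^d$. Sum the $p$-th moments with the weights $w(k)^{-p}$, whose sum is at most $C$. This gives $\|[\zeta]_{2\beta,M}\|_p\le C\delta$. Take $p=u$, apply Markov's inequality, and return to $\PP^0$. We obtain $C_2\ge1$ such that
\begin{equation}\label{eq:strong}
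\PP^0\big([\zeta]_{2\beta,\,\varsigma_\delta\wedge M}>C_2\delta\big)\le e^{-u}\qquad\text{for }u\ge p_0,\ \delta\ge\sqrt{u/N}.
\end{equation}

\noindent\textsc{Step 3: closing the estimate.} For $n'\le n$ we have
\begin{equation}\label{eq:interp}
[\zeta]_{\beta,n}\le[\zeta]_{\beta,n'}+C(t_n-t_{n'})^{\beta/2}[\zeta]_{2\beta,n}.
\end{equation}
To see this, let $s=(t_n-t_{n'})^{1/2}$. The claim is clear if $s>1$. If $s\le1$, the field $\zeta_m-\zeta_{m\wedge n'}$ is bounded by $ws^{2\beta}[\zeta]_{2\beta,n}$. Its increments for $\dd\le1$ are bounded by $Cw\min(\dd,s)^{2\beta}[\zeta]_{2\beta,n}$, and $\min(\dd,s)^{2\beta}\le\dd^\beta s^\beta$.

Let $p_0\le u\le N$ and $\delta_j=(2C_2)^j\sqrt{u/N}$. The times $n_j=\varsigma_{\delta_j}$ are nondecreasing in $j$. Suppose that $R_M\le L_1$, and that the event in \eqref{eq:strong} fails for $\delta_0,\dots,\delta_{j_0}$. If $j<j_0$ and $n_{j+1}\le M$, then \eqref{eq:interp} gives
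\[
\delta_{j+1}<[\zeta]_{\beta,n_{j+1}}\le\tfrac12\delta_{j+1}+CC_2(t_{n_{j+1}}-t_{n_j})^{\beta/2}\delta_{j+1}.
\]
So $t_{n_{j+1}}-t_{n_j}\ge(2CC_2)^{-2/\beta}$. Choose $j_0>T(2CC_2)^{2/\beta}$. Then $n_{j_0}=\infty$. With \eqref{eq:R}, this shows that for $C_3=(2C_2)^{j_0}$,
\begin{equation}\label{eq:stop0}
\PP^0(\varsigma_\delta\le M)\le Ce^{-u}\qquad\text{for }1\le u\le N,\ \delta\ge C_3\sqrt{u/N}.
\end{equation}
The range $u<p_0$ is covered by enlarging $C$.

\medskip\noindent\textsc{Step 4: the drift.} We have $|\vartheta^i_m|\le L|\la\mathcal D_m,\tilde b(t_m,X^i_m,\cdot)\ra|$. Apply Proposition \ref{prop:sys}(b) under $\PP^\delta$ with $\delta=C_3\sqrt{u/N}$, and use \eqref{eq:stop0}. For $1\le u\le N$ we get
\begin{equation}\label{eq:drift0}
\PP^0\big(|\vartheta^i_m|>C\sqrt{u/N}\big)\le Ce^{-u}.
\end{equation}
This also holds for $u>N$, since $|\vartheta^i_m|\le2L$. By Jensen's inequality, there is $c>0$, depending only on the model, such that
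\begin{equation}\label{eq:exp0}
\E^0\exp\Big(c\sum_i|\vartheta^i_m|^2\Big)\le\frac1N\sum_i\E^0\exp\big(cN|\vartheta^i_m|^2\big)\le2 .
\end{equation}

\noindent\textsc{Step 5: from $\PP^0$ to $\PP$.} This step is an entropy version of the change of measure in \cite{La,DH,HL}. On $\F_n$ we have $\log(d\PP/d\PP^0)=\mathcal M_n+S_n/2$, where $\exp(\mathcal M_n-S_n/2)$ is a $\PP$-martingale and $S_n\le Lh\sum_{m<n}\sum_i|\vartheta^i_m|^2$.

Let $E$ be an event with $\PP(E)>0$. Put $\QQ=\PP(\cdot\,|E)$ and $\ell=\KL(\QQ|\PP)=-\log\PP(E)$. Let $\ell_n$ be the relative entropy of $\QQ$ with respect to $\PP^0$ on $\F_n$. The entropy inequality, used under $\PP$ and then under $\PP^0$ with \eqref{eq:exp0}, gives
\[
\ell_n\le\ell+\E_\QQ[\mathcal M_n-S_n/2]+\E_\QQ S_n\le2\ell+Ch\sum_{m<n}(\ell_m+1).
\]
By Gronwall's lemma, $\ell_M\le C(\ell+1)$. Since $\QQ(E)=1$, we also have $\ell_M\ge-\log\PP^0(E)$. Therefore
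\[
\PP(E)\le e\,\PP^0(E)^{1/C}.
\]
Apply this to \eqref{eq:stop0}, with $u$ replaced by a large multiple of $u$, and to \eqref{eq:drift0}. Both claims of the proposition follow. \qed

\subsection{Proofs of Theorem \ref{thm:dev}, Corollary \ref{cor:rate} and Theorem \ref{thm:oracle}}

\begin{proof}[Proof of Theorem \ref{thm:dev}]
Let $\varphi=K_\eta(x-\cdot)$. Then $|\varphi|_*\le|K|_{L^1}$, $|\varphi|^2_{L^2(\nu_M)}=v_\eta(x)$, and
\begin{equation}\label{eq:bias}
|\la\nu_M,\varphi\ra-\mu_T(x)|\le\mathcal B_\eta(x)+|K|_{L^1}e_h .
\end{equation}
So \eqref{eq:dev} follows from \eqref{eq:sharp}.

Next apply \eqref{eq:sharp} to $\varphi^2$ with $\theta=1$, and put $s=|\varphi|_\infty\sqrt{u/N}$. With probability at least $1-3e^{-u}$, we have $|\widehat v_\eta-v_\eta|\le C(s\sqrt{v_\eta}+s^2)$. Considering the cases $\sqrt{v_\eta}\ge s$ and $\sqrt{v_\eta}<s$, we deduce
\begin{equation}\label{eq:var}
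\big|\sqrt{\widehat v_\eta(x)}-\sqrt{v_\eta(x)}\big|\le C|K|_\infty\eta^{-d}\sqrt{u/N}.
\end{equation}
This gives the version with $\widehat v_\eta$. Finally, \eqref{eq:devHL} follows from \eqref{eq:bern} at level $\varepsilon/3$, from \eqref{eq:bias}, and from $v_\eta(x)\le|\varphi|^2_{L^2(\mu_T)}+|\varphi|_\infty|K|_{L^1}e_h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Since $|\nu_M|_\infty\le C$, we have $v_\eta\le C|K|^2_{L^2}\eta^{-d}$. Taylor's formula gives $\mathcal B_\eta\le\kappa\eta^k$, and Proposition \ref{prop:eh} gives $e_h\le\kappa h$. Integrate \eqref{eq:dev} over $u$ with $\theta=1$, using $\eta\le1\le N\eta^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Here the constants may depend on $K$. We have $|\widehat\mu_\eta|\le|K|_\infty N$ on $\mathcal H$, and $|\mu_T(x)|\le C+e_h$. So we may assume that $N$ is larger than any given constant.

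Let $r_\eta=(\log N/(N\eta^d))^{1/2}$. Use \eqref{eq:sharp} and \eqref{eq:var} with $u=4\log N$ and $\theta=1/20$, and note that $(1+\theta)\sqrt8<2.97$. With probability at least $1-6N^{-3}$, for all $\eta\in\mathcal H$,
\[
|\widehat\mu_\eta(x)-K_\eta\star\nu_M(x)|\le2.97\sqrt{\frac{\widehat v_\eta(x)\log N}N}+\frac{Cr_\eta}{\sqrt{\log N}}\le\mathsf S_\eta\le Cr_\eta .
\]
On this event, \eqref{eq:bias} gives $\mathsf A_\eta\le2(\mathcal B_\eta(x)+|K|_{L^1}e_h)$. By the definition of $\widehat\eta$, for every $\eta\in\mathcal H$,
\[
|\widehat\mu_{\widehat\eta}(x)-\widehat\mu_\eta(x)|\le\mathsf A_{\max(\eta,\widehat\eta)}+\mathsf S_\eta+\mathsf S_{\widehat\eta}\le2(\mathsf A_\eta+\mathsf S_\eta).
\]
Hence $|\widehat\mu_{\widehat\eta}(x)-\mu_T(x)|\le5(\mathcal B_\eta(x)+|K|_{L^1}e_h)+Cr_\eta$. The complementary event contributes at most $C(N^{-1}+e_h^2)$ to the mean square error.
\end{proof}

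\subsection{Proof of Proposition \ref{prop:eh}}

Here the constants may depend on the regularity bounds. In both cases the coefficients are Lipschitz, so \eqref{eq:MV} is well posed. Let $\bar\mu_m$ be the law at step $m$ of the Euler scheme with coefficients $\bar b(t,x)=b(t,x,\mu_t)$ and $\bar a(t,x)=a(t,x,\mu_t)$.

We use the following result of Gobet and Labart \cite[Theorem 2.3]{GL}. Suppose that the drift and the diffusion coefficient of a uniformly elliptic diffusion are $\mathcal C^{1,3}_b$, and that the time derivative of the diffusion coefficient is $\mathcal C^{0,1}_b$. Then the transition densities from $(0,x)$ to $(t,y)$ of the diffusion and of its Euler scheme differ by at most $Cht^{-(d+1)/2}e^{-|y-x|^2/(Ct)}$.

These hypotheses hold for $\bar b$ and a square root of $\bar a$. This follows from It\^o's formula applied to the kernels; for case (a) see the proof of \cite[Proposition 4.3]{HL}. Thus
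\[
|\bar\mu_M-\mu_T|_\infty\le Ch,\qquad|\bar\mu_m-\mu_{t_m}|_{L^1}\le Ch/\sqrt{t_m}\quad(m\ge1).
\]
It remains to show that $|\bar\mu_M-\nu_M|_\infty\le Ch$.

\medskip\noindent\emph{Case (a).} Let $s_n=\sup|\bar\mu_n-\nu_n|/G_n$. We have $\bar b(0,\cdot)=b_0$, and
\[
|\bar b(t_m,\cdot)-b_m|_\infty\le C(s_m+h/\sqrt{t_m})\qquad(m\ge1).
\]
Apply \eqref{eq:diff} with $\rho_n=\bar\mu_n$. The two chains have the same diffusion matrix, so $\Phi^1_0=\Phi^0_0$. Differentiating $\Psi_m$ in $B_m$ gives
\[
|H^1_m-H^0_m|\le Ch\tau^{-1/2}|\bar b(t_m,\cdot)-b_m|_\infty\,g_\tau(v).
\]
Since $\sum_{1\le m<n}h(t_n-t_m)^{-1/2}t_m^{-1/2}\le C$, we get $s_n\le Ch+C\sum_{1\le m<n}\omega_{m,n}s_m$. By \eqref{eq:gron}, $s_M\le Ch$.

\medskip\noindent\emph{Case (b).} Let $\epsilon_m$ be the supremum of $|\la\nu_m-\mu_{t_m},f\ra|$ over the unit ball of $\mathcal C^4_b$. Then $(b_m,a_m)$ differs from $(\bar b,\bar a)(t_m,\cdot)$ by at most $C\epsilon_m$. Let $Q_{s,t}$ and $\mathcal L_t$ be the transition operators and the generator for $(\bar b,\bar a)$. The operators $Q_{s,t}$ are uniformly bounded on $\mathcal C^4_b$. Taylor's formula gives
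\[
|P_mf-Q_{t_m,t_{m+1}}f|\le C(h^2+h\epsilon_m)|f|_{\mathcal C^4_b}.
\]
Apply this to $Q_{t_{m+1},t_n}f$ and sum over $m<n$. We find $\epsilon_n\le Ch+Ch\sum_{m<n}\epsilon_m$, so $\epsilon_n\le Ch$.

For $f\in\mathcal C^6_b$, the increment of $\la\nu_m-\mu_{t_m},f\ra$ over one step is therefore
\[
h\la\nu_m-\mu_{t_m},\mathcal L_{t_m}f\ra+O(h^2)=O(h^2).
\]
So $\la\nu_m-\mu_{t_m},\tilde a(t_m,x,\cdot)\ra$ is bounded by $Ch$ and is $Ch$-Lipschitz in $(t_m,x)$. As in \eqref{eq:Adelta}, the chain with marginals $\bar\mu_m$ is $Ch$-admissible, after enlarging $L'$ if necessary. Proposition \ref{prop:chain} and \eqref{eq:G} give $|\bar\mu_M-\nu_M|_\infty\le Ch$. \qed

\subsection{Proof of Proposition \ref{prop:counter}}

Take $\tilde a(t,x,y)=e^{-y^2/(2t)}$ for $t>0$, and $\tilde a(0,x,y)=2^{-1/2}$. Choose a smooth function $\mathsf a(z)$ with values in $[\frac15,5]$ and bounded derivatives, such that
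\[
\mathsf a\big((1+s)^{-1/2}\big)=s^2\quad(1\le s\le2),\qquad\mathsf a\big((1+s)^{-1/2}\big)\ge4\quad(s\ge2).
\]
The mean of $\tilde a(t,x,\cdot)$ under $\mathcal N(0,st)$ is $(1+s)^{-1/2}$. Hence $\nu_m=\mathcal N(0,t_m)$.

Let $\QQ$ be the system in which the first step has variance $(1+2h)h$ and the later transitions are unchanged. Then $\KL(\QQ|\PP)=\frac N2(2h-\log(1+2h))\le Nh^2$.

Fix $M$ and let $N\to\infty$. By induction on $m$ and the conditional law of large numbers, $\mu^N_m$ converges weakly to $\mathcal N(0,s_mt_m)$ in $\QQ$-probability, where
\[
s_1=1+2h,\qquad s_{m+1}=s_m+\frac{\mathsf a((1+s_m)^{-1/2})-s_m}{m+1}.
\]
If $1\le s_m\le2$, then $s_{m+1}-1\ge(s_m-1)\frac{m+2}{m+1}$. If $s_m\ge2$, then $s_{m+1}\ge2$. It follows that $s_m\ge\min(2,1+(m+1)h)$, so $s_M\ge2$.

Since $2^{-1/2}-3^{-1/2}>\frac1{10}$, the event $E=\{|\la\mu^N_M-\nu_M,\varphi\ra|\ge\frac1{10}\}$ satisfies $\QQ(E)\to1$. The result now follows from the inequality $\QQ(E)\log(1/\PP(E))\le\KL(\QQ|\PP)+\log2$. \qed

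\end{document}
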